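\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{ques}[thm]{Question}
\newtheorem*{peel}{Peeling Process}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\exs}{\ex(n,K_k,K_t\textup{-subdivision})}
\newcommand{\exm}{\ex(n,K_k,K_t\textup{-minor})}
\newcommand{\eps}{\varepsilon}

\title{Sharp growth rates for cliques of given orders\\ in graphs with a forbidden clique subdivision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shi and Wei asked for the maximum number of cliques of order $k$ in an $n$-vertex graph with no subdivision of $K_t$. We determine this number up to a factor $2^{o(k)}$ for every $k\ge 0.51t$, and also for $1\ll k\ll t$. In the first range, forbidding a $K_t$-subdivision gives the same exponential growth rate as forbidding a $K_t$-minor, and Tur\'an graphs attain it. In the second range the answer is $n\,((1+o(1))t/k)^{2k-2}$, and random graphs attain it. We also prove that, for large $t$, a graph with no $K_t$-subdivision has at most $2^{9t/8}n$ cliques in total. The best previous bound was $2^{1.817t+o(t)}n$, due to Fox and Wei, who conjectured that the correct constant is $\frac23\log_23=1.056\ldots$. The main new tool is a maximum principle for the hard-core model.
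\end{abstract}

\section{Introduction}

Zykov \cite{Zy} showed that, among $K_t$-free graphs on $n$ vertices, the Tur\'an graph has the most cliques of each order $k$. His theorem is the prototype of the generalized Tur\'an problems studied by Alon and Shikhelman \cite{AS}. If we forbid $K_t$ as a minor or as a subdivision, then the number of cliques is linear in $n$, and the problem is to find how the coefficient depends on $k$ and $t$.

For minors, this problem arose from enumeration and from algorithms. Norine, Seymour, Thomas and Wollan \cite{NSTW}, Reed and Wood \cite{RW}, Fomin, Oum and Thilikos \cite{FOT}, and Lee and Oum \cite{LO} gave successively better bounds on the total number of cliques. Fox and Wei \cite{FW1} then proved the sharp bound $3^{2t/3+o(t)}n$. Wood \cite{Wo} asked about cliques of a given order, and Shi and Wei answered his question as follows. Let $T^*_t(k)$ be a graph with the most $k$-cliques among the Tur\'an graphs $T(2t-\omega-1,\omega)$ with $k\le\omega<t$, and let $C^*_t(k)$ be its number of $k$-cliques.

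\begin{thm}[Shi and Wei \cite{SW}]\label{thm:SW}
If $t-k\gg\log t$ and $n\ge 2t$, then
\[
\exm=n\left(\frac{C^*_t(k)}{|V(T^*_t(k))|}\right)^{1+o(1)}.
\]
\end{thm}

Much less is known for subdivisions. Graphs with no $K_t$-subdivision form a far larger class, which is not closed under contraction. Their average degree can be of order $t^2$, and the following theorem says that it cannot be larger.

\begin{thm}[Bollob\'as and Thomason \cite{BT}, Koml\'os and Szemer\'edi \cite{KS}]\label{thm:deg}
There is an absolute constant $C\ge1$ such that every nonempty graph with no $K_t$-subdivision has a vertex of degree at most $Ct^2$.
\end{thm}

Lee and Oum \cite{LO} proved that these graphs nevertheless have at most $2^{5t+o(t)}n$ cliques. Fox and Wei \cite{FW2} lowered the bound to $2^{1.817t+o(t)}n$, and conjectured that the answer is the same as for minors.

\begin{conj}[Fox and Wei \cite{FW2}]\label{conj:FW}
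An $n$-vertex graph with no $K_t$-subdivision has at most $3^{2t/3+o(t)}n=2^{(1.056\ldots+o(1))t}n$ cliques.
\end{conj}

The corresponding problem for cliques of a given order is the closing question of \cite{SW}.

\begin{ques}[Shi and Wei \cite{SW}]\label{ques}
Determine $\exs$.
\end{ques}

\subsection{Our Results}

Throughout, $\varphi=(1+\sqrt5)/2$, and asymptotic notation refers to $t\to\infty$. Our main theorem gives the exponential growth rate in Question \ref{ques} for all $k\ge 0.51t$.

\begin{thm}\label{thm:large}
Let $\gamma=4/(3\varphi^2)=0.509\ldots$. Uniformly for $n\ge2t$ and $\gamma t\le k<t$,
\[
\exs=n\cdot2^{o(t)}\cdot
\begin{cases}
\varphi^{2t-k}&\text{if }\gamma t\le k\le t/\varphi,\\[2pt]
\binom tk&\text{if }t/\varphi\le k<t.
\end{cases}
\]
\end{thm}

The lower bounds come from disjoint unions of $K_t$-minor free Tur\'an graphs. So in this range the extremal functions for subdivisions and for minors agree up to a factor $2^{o(t)}$.

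\begin{rem}
Some lower bound on $k/t$ is necessary for this agreement. Proposition \ref{prop:C4} shows that the two functions differ by a factor exponential in $t$ when $k\approx0.39t$.
\end{rem}

For sublinear $k$, Theorem \ref{thm:SW} gives $n(t/k)^{(1+o(1))(k-1)}$ for minors. For subdivisions the exponent doubles, and we also determine the constant in the base.

\begin{thm}\label{thm:small}
If $k\to\infty$, $k=o(t)$ and $n\ge t^2$, then
\[
\exs=n\left((1+o(1))\frac tk\right)^{2k-2}.
\]
\end{thm}

Our last result concerns cliques of all orders.

\begin{thm}\label{thm:total}
For all sufficiently large $t$, every $n$-vertex graph with no $K_t$-subdivision has at most $2^{9t/8}n$ cliques.
\end{thm}

This closes more than nine tenths of the gap between the constants $1.817$ and $1.056\ldots$. We do not prove Conjecture \ref{conj:FW} itself, and the growth rate remains open when $k/t$ is a constant in $(0,\gamma)$.

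\paragraph{Proof Idea}
As in \cite{LO,FW1,FW2,SW}, we begin with the peeling process of Kleitman and Winston \cite{KW}. Fox and Wei \cite{FW2} observed that it reduces the problem to counting independent sets in a graph $H$ in which every $t$ vertices span at least about $|V(H)|-t$ edges. Such graphs are locally dense, and the usual way to count their independent sets is to keep peeling; see Nenadov \cite{Ne} and the references there. A careful count of this kind proves Theorem \ref{thm:small}. When $k$ is linear in $t$, however, the degrees in $H$ may be bounded, and this count loses a factor exponential in $t$.

For linear $k$ we instead maximize a potential over the induced subgraphs of $H$ and the fugacity of the hard-core model simultaneously. At a maximum, deleting a vertex or a neighborhood does not help. This ties the degree of each vertex to the probability that it has no neighbor in the random independent set. Lowering the fugacity does not help either, so there are many vertices with no such neighbor. These vertices span few edges. We give two ways to extend them to a set of the required size, and show that one of the two sets is too sparse, contradicting local density. Local computations in the hard-core model are the basis of the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}, and Claim \ref{claim:local} below is in that spirit.

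\subsection{Organization of the paper}

Section \ref{sec:peel} describes the peeling process and proves the Key Lemma, which bounds the independence polynomial of the graph that remains. Section \ref{sec:count} derives the three theorems. Appendix \ref{app} contains the elementary inequalities used in the Key Lemma.

\section{The Peeling Process and Its Terminal Graphs}\label{sec:peel}

We work in the complement, so that cliques become independent sets. For a graph $H$ we write $|H|$ for its order, $\Delta(H)$ for its maximum degree, and $N[v]$ for the closed neighborhood of $v$. The independence polynomial is $Z_H(\mu)=\sum_I\mu^{|I|}$, where $I$ runs over the independent sets. We assume that $t$ is large, and put
\[
D=\lceil\ln^4t\rceil,\qquad \eps=1/\ln t.
\]

\begin{definition}
A graph is \emph{$(\tau,x)$-dense} if every set of $\tau$ vertices spans more than $x$ edges.
\end{definition}

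This property passes to induced subgraphs, and holds vacuously for graphs with fewer than $\tau$ vertices. If $x\ge0$, it forces $\tau\ge1$.

\begin{claim}\label{claim:basic}
Let $H$ be $(\tau,x)$-dense, where $x\ge0$.
\begin{enumerate}
\item For a vertex $v$ of degree $d$, the graph $H-N[v]$ is $(\tau-1,x)$-dense and the graph $H-v$ is $(\tau-1,x-d)$-dense.
\item If $|H|\ge\tau$, then $\Delta(H)\ge2x|H|/\tau^2$.
\item If $p\in[0,1]^{V(H)}$ and $\sum_vp_v\ge\tau$, then $\sum_{uv\in E(H)}p_up_v>x$.
\end{enumerate}
\end{claim}

\begin{proof}
For (1), add $v$ to a set of $\tau-1$ vertices. For (2), averaging over the $\tau$-sets gives $e(H)\ge x|H|^2/\tau^2$. Part (3) is a standard rounding argument. Scale $p$ so that its sum is $\tau$. The quadratic form is concave along any line on which two coordinates vary with constant sum. So we can repeatedly make one of two fractional coordinates integral without increasing the form, and we end at the indicator of a $\tau$-set.
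\end{proof}

\begin{lem}[Fox and Wei \cite{FW2}]\label{lem:FW}
If the complement of $H$ has no $K_t$-subdivision, then $H$ is $(t,|H|-t-2\Delta(H))$-dense. If $H$ is $(t,|H|-t)$-dense, then its complement has no $K_t$-subdivision.
\end{lem}

\begin{proof}
In the complement, any two vertices of a $t$-set have at least $|H|-t-2\Delta(H)$ common neighbors outside the set. If the set has at most this many nonadjacent pairs, then we can join these pairs greedily by internally disjoint paths of length two. Conversely, in a $K_t$-subdivision each nonadjacent pair of branch vertices uses its own vertex from the other $|H|-t$.
\end{proof}

\subsection{Description of the Peeling Process}

Let $G$ have $n$ vertices and no $K_t$-subdivision. By Theorem \ref{thm:deg}, we can order its vertices so that each $v$ has at most $Ct^2$ later neighbors. Let $H_v$ be the complement of the graph induced by these later neighbors. The $k$-cliques of $G$ with first vertex $v$ correspond to the independent $(k-1)$-sets of $H_v$.

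\begin{peel}
We are given a graph with ordered vertices, an independent set $I$, and a stopping condition that depends only on the current graph. Until the condition holds, take the first vertex $u$ of maximum degree in the current graph. If $u\notin I$, delete $u$. If $u\in I$, record $u$ and delete $N[u]$.
\end{peel}

The set $J$ of recorded vertices is the \emph{encoding} of $I$. It determines the whole run, and in particular the \emph{terminal graph}, which contains $I\setminus J$.

\begin{lem}\label{lem:peel}
Apply the process to $H_v$, stopping when the maximum degree is at most $D$. Then there are $2^{o(t)}$ encodings, each of size $o(t)$. Each terminal graph $H$ has at most $tD$ vertices and is $(t,|H|-t-2D)$-dense.
\end{lem}

\begin{proof}
Suppose that the current graph has $N\ge2t$ vertices and maximum degree $\Delta$. If $\Delta\le N/8$, then it is $(t,N/4)$-dense by Lemma \ref{lem:FW}, so $\Delta\ge N^2/(2t^2)$. As $N\le Ct^2$, in either case $\Delta\ge N^2/(8Ct^2)$. This gives $|H|\le tD$, and the density of $H$ follows from Lemma \ref{lem:FW}.

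It also shows that recording a vertex raises $1/N$ by at least $1/(8Ct^2)$, unless it empties the graph. So $O(t/\sqrt D)$ vertices are recorded while $N>t\sqrt D$. At most $t/\sqrt D$ are recorded afterwards, since each removes more than $D$ vertices. The number of encodings is therefore at most $(Ct^2+1)^{O(t/\sqrt D)}=2^{o(t)}$.
\end{proof}

\subsection{Analysis of the Terminal Graph}

For $0\le\mu\le\varphi$, define
\[
A=0.7\varphi=1.13262\ldots,\qquad B(\mu)=A+0.3\mu,\qquad w(\mu)=\frac{\mu}{B(\mu)}.
\]
The function $w$ is increasing, with $w(1)=0.6980\ldots$ and $w(\varphi)=1$.

\begin{lem}[Key Lemma]\label{lem:key}
Let $H_1$ have at most $tD$ vertices and maximum degree at most $D$. Suppose that $H_1$ is $(\tau_1,x_1)$-dense for integers $\tau_1\le t$ and $0\le x_1\le tD$. If $0<\mu_1\le\varphi$ and $|H_1|-\tau_1\le w(\mu_1)x_1$, then
\[
Z_{H_1}(\mu_1)\le(1+\mu_1)^{\tau_1}e^{3\eps t}.
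\]
\end{lem}

Thus at fugacity $\mu_1$ the graph $H_1$ does essentially no better than $\tau_1$ isolated vertices. The golden ratio enters through the identity $(1+\varphi)^3=(1+2\varphi)^2$, which says that three isolated vertices tie with two disjoint edges at fugacity $\varphi$.

The computations needed for the Key Lemma are collected in the next statement, which is proved in Appendix \ref{app}. Given $\mu$, we write $B=B(\mu)$, $w=w(\mu)$ and
\[
s=\frac{\mu}{1+\mu},\qquad m=\frac{A(1+\mu)}{B},\qquad q_*=\frac{1+\mu}{1+2\mu}.
\]
We also put
\[
\Gamma(y)=\begin{cases}
0.1+0.8y&\text{if }0\le y\le 0.5,\\
(1+y)/3&\text{if }0.5<y\le0.56,\\
1.34y-0.236&\text{if }0.56<y\le1.
\end{cases}
\]

\begin{lem}\label{lem:num}
Let $0<\mu\le\varphi$.
\begin{enumerate}
\item If $0<q\le1$ and $\ln(1+\mu(1-q))<w\ln(1/q)$, then $q<q_*$.
\item Let $a>0$ and $0<q<q_*$ satisfy $1-e^{-a}\le sq$ and $q\le e^{-2a}$. Put $y=ma/\mu$. Then $y\le1$, $B-\mu y\ge0.935$, and
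\[
m\bigl(q+y(1-q)\bigr)\ln(1/q)\le\bigl(B(1+y)-\Gamma(y)-0.001\bigr)(1-q).
\]
\item Let $y,\nu\in[0,1]$ and $X\ge0$ satisfy $(1+y)X\le\nu(1+y^2)/2-\Gamma(y)$. Then $\nu\ge\max\{0.16,\,y/(1+y)\}$ and
\[
\frac{\nu(1+y)}2+\frac{2y(1-\nu)}{\nu}+\frac X{\nu^2}\le0.932.
\]
\end{enumerate}
\end{lem}

\subsection{Proof of the Key Lemma (Lemma \ref{lem:key})}

A \emph{state} is a tuple $(H,\tau,x,\mu)$ in which $\tau\le\tau_1$ and $0\le x\le x_1$ are integers, $H$ is a $(\tau,x)$-dense induced subgraph of $H_1$, and $0\le\mu\le\mu_1$. Put $R=|H|-\tau$ and $T=t^{0.8}$. The \emph{potential} of the state is
\[
\Phi=\ln Z_H(\mu)-(1+\eps)\tau\ln(1+\mu)-\frac{|H|}T-\frac{(R-w(\mu)x)_+^2}{2T},
\]
where $z_+=\max\{z,0\}$. We call the last fraction the \emph{penalty}. It vanishes at $(H_1,\tau_1,x_1,\mu_1)$. Since $\ln(1+\varphi)<1$, it suffices to prove that $\Phi\le\eps t$ for every state.

Fix a state that maximizes $\Phi$, and suppose that $\Phi>\eps t$. From $Z_H(\mu)\le(1+\mu)^{|H|}$ we see that $R\ln(1+\mu)>\eps t$ and that the penalty is at most $tD$. The latter gives $R-wx\le\sqrt{2TtD}=o(\eps t)$. Hence
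\begin{equation}\label{eq:sizes}
R>\eps t,\qquad \ln(1+\mu)>\frac\eps D,\qquad x\ge wx\ge(1-o(1))R,\qquad \tau\ge\frac{\eps t}D.
\end{equation}
The last inequality holds because a $\tau$-set spans more than $x$ and at most $\tau D/2$ edges.

Put $a=(R-wx)_+/T$. We will repeatedly use the following fact, valid for $\delta$ of either sign:
\begin{equation}\label{eq:pen}
\text{adding $\delta$ to $R-wx$ increases the penalty by at most }a\delta+\frac{\delta^2}{2T}.
\end{equation}

Let $I$ be drawn from the hard-core model on $H$ at fugacity $\mu$, so that each independent set has probability $\mu^{|I|}/Z_H(\mu)$. Let $U$ be the set of vertices with no neighbor in $I$, and note that $I\subseteq U$. Put $F=U\setminus I$ and $W=V(H)\setminus U$. For $j\ge1$, let $W_j$ be the set of vertices with exactly $j$ neighbors in $I$. For a vertex $v$, let $d_v$ be its degree and let $q_v=\Pr(v\in U)$. Then $\Pr(v\in I)=sq_v$, and
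\[
\frac{Z_{H-v}(\mu)}{Z_H(\mu)}=1-sq_v=\frac{1+\mu(1-q_v)}{1+\mu},\qquad
\frac{Z_{H-N[v]}(\mu)}{Z_H(\mu)}=\frac{q_v}{1+\mu}.
\]

We first use maximality with respect to the graph.

\begin{claim}\label{claim:stable}
We have $a>0$, and every vertex $v$ satisfies
\[
1-e^{-a}\le sq_v,\qquad ad_v\le\ln(1/q_v),\qquad q_v<q_*,\qquad d_v\ge2.
\]
\end{claim}

\begin{proof}
Since $x>D$ by \eqref{eq:sizes}, Claim \ref{claim:basic}(1) shows that
\[
(H-v,\tau,x,\mu),\qquad(H-N[v],\tau-1,x,\mu),\qquad(H-v,\tau-1,x-d_v,\mu)
\]
are states. They change $R-wx$ by $-1$, $-d_v$ and $wd_v$, respectively. None has larger potential, so \eqref{eq:pen} gives
\begin{align*}
\ln(1-sq_v)+a+1/T&\le 1/(2T),\\
\ln q_v+\eps\ln(1+\mu)+ad_v&\le D^2/(2T),\\
\ln(1+\mu(1-q_v))+\eps\ln(1+\mu)-awd_v&\le D^2/(2T).
\end{align*}
The first line gives $1-e^{-a}\le sq_v$. As $\eps\ln(1+\mu)>D^2/T$, the other two give
\[
\ln(1+\mu(1-q_v))<awd_v<w\ln(1/q_v).
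\]
So $a>0$ and $d_v\ge1$, and Lemma \ref{lem:num}(1) gives $q_v<q_*$ for every $v$. If $v$ had a unique neighbor $u$, then $q_v=1-sq_u>1-sq_*=q_*$, which is impossible.
\end{proof}

Put $y=ma/\mu$. By the claim, Lemma \ref{lem:num}(2) applies with $q=q_v$ for every $v$. In particular, $y\le1$ and
\begin{equation}\label{eq:room}
B-\mu y\ge0.935.
\end{equation}
Moreover $\mu yd_v=mad_v\le m\ln(1/q_v)$. Summing the last inequality of Lemma \ref{lem:num}(2) over $v$, we obtain $\mathbb E\Lambda\le0$, where
\begin{equation}\label{eq:Lambda}
\Lambda=\mu y\Bigl(\sum_{v\in U}d_v+y\sum_{v\in W}d_v\Bigr)-\bigl(B(1+y)-\Gamma(y)-0.001\bigr)|W|.
\end{equation}

The next claim does not use maximality.

\begin{claim}\label{claim:local}
With probability at least $1-3t^{-1/3}$, each of
\[
|I|-\mu|F|,\qquad |W_1|-2\mu\,e(U),\qquad 2|W_2|-\mu\,e(F,W_1)
\]
has absolute value at most $t^{0.7}$.
\end{claim}

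\begin{proof}
Each quantity has the form $\sum_vY_v$ with $Y_v=f_v\cdot(\mathbf 1_{v\in I}-\mu\mathbf 1_{v\in F})$. For the first, take $f_v=1$. For the second and third, let $f_v$ count the neighbors of $v$ that lie outside $I$ and have exactly $j$ neighbors in $I\setminus\{v\}$, with $j=0$ and $j=1$ respectively. Here we use that $e(U)=e(F)$.

In each case $f_v$ is determined by $I\setminus\{v\}$, so $\mathbb E[Y_v\mid I\setminus\{v\}]=0$. If $u$ has distance more than two from $v$, then $Y_u$ is also determined by $I\setminus\{v\}$, and hence $\mathbb E[Y_uY_v]=0$. As $|Y_v|\le2D$, the sum has mean zero and variance $O(tD^5)$. Chebyshev's inequality completes the proof.
\end{proof}

Now we use maximality with respect to the fugacity.

\begin{claim}\label{claim:tail}
With probability at least $1-t^{-1/3}$, we have $|I|\ge s\bigl((1+\eps)\tau-yR\bigr)-t^{0.7}$.
\end{claim}

\begin{proof}
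Replace $\mu$ by $\mu e^{-h}$, where $h=t^{-0.6}$. This lowers $\ln(1+\mu)$ by $hs+O(h^2)$ and lowers $w$ by $hwA/B+O(h^2)$. Since $a>0$, we have $wx<R$. Also $aA/B=sy$, and in particular $a=O(1)$. So by \eqref{eq:pen} the penalty increases by at most $hsyR+O(D^2)$. The potential does not increase, and therefore
\[
\ln\mathbb E\,e^{-h|I|}=\ln\frac{Z_H(\mu e^{-h})}{Z_H(\mu)}\le-hs\bigl((1+\eps)\tau-yR\bigr)+O(D^2).
\]
By Markov's inequality, the stated bound fails with probability at most $\exp(-t^{0.1}+O(D^2))$.
\end{proof}

We have $\mathbb E\Lambda\le0$ and $|\Lambda|=O(tD^2)$. Hence there is an independent set $I$ that satisfies the conclusions of Claims \ref{claim:local} and \ref{claim:tail} and has $\Lambda\le t^{0.7}$. Fix such an $I$ for the rest of the proof.

Since $|I|-s|U|=(|I|-\mu|F|)/(1+\mu)$, the two claims and \eqref{eq:sizes} give
\[
|U|\ge(1+\eps)\tau-yR-2t^{0.7}/s\ge\tau-yR.
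\]
We also have $|U|<\tau$. Indeed, otherwise $|W_1|\le R$ and $x<e(U)\le(R+t^{0.7})/(2\mu)$, whereas \eqref{eq:sizes} gives $x\ge(1-o(1))BR/\mu$. It follows that
\begin{equation}\label{eq:W}
R<|W|\le(1+y)R.
\end{equation}
Define
\[
\nu=\frac{|W_1|}{|W|},\qquad P=\frac{\mu y\,e(U,W)}{|W|},\qquad X=\frac{\mu y^2e(W)}{(1+y)|W|},\qquad \rho=\frac y{1+y}.
\]
By Claim \ref{claim:local}, we have $\mu e(U)/|W|=\nu/2+o(1)$. Dividing \eqref{eq:Lambda} by $|W|$ thus gives
\begin{equation}\label{eq:degrees}
y\nu+(1+y)P+2(1+y)X\le B(1+y)-\Gamma(y)-0.001+o(1).
\end{equation}

Let $p\in[0,1]^{V(H)}$ be any vector that equals $1$ on $U$ and has total weight $\rho|W|$ on $W$. By \eqref{eq:W}, its sum is $|H|-|W|/(1+y)\ge\tau$. So Claim \ref{claim:basic}(3), together with \eqref{eq:sizes} and \eqref{eq:W}, gives
\begin{equation}\label{eq:test}
\frac{\mu(1+y)}{|W|}\sum_{uv\in E(H)}p_up_v\ge B-o(1).
\end{equation}
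We apply this inequality to two vectors.

\paragraph{First vector: $p=\rho$ on all of $W$.}
Here \eqref{eq:test} reads $\nu(1+y)/2+P+X\ge B-o(1)$. Multiply by $1+y$ and subtract the result from \eqref{eq:degrees}. For large $t$, we get
\[
(1+y)X\le\frac{\nu(1+y^2)}2-\Gamma(y).
\]
So Lemma \ref{lem:num}(3) applies. In particular, $\nu\ge\max\{0.16,\rho\}$.

\paragraph{Second vector: $p=\rho/\nu$ on $W_1$ and $p=0$ on $W\setminus W_1$.}
We have $e(I,W_1)=\nu|W|$, and Claim \ref{claim:local} gives $\mu\,e(F,W_1)\le(2(1-\nu)+o(1))|W|$. Using also $e(W_1)\le e(W)$, we obtain from \eqref{eq:test} that
\[
\frac{\nu(1+y)}2+\mu y+\frac{2y(1-\nu)}\nu+\frac X{\nu^2}\ge B-o(1).
\]
By Lemma \ref{lem:num}(3), this implies $B-\mu y\le0.932+o(1)$, which contradicts \eqref{eq:room}. This proves the Key Lemma. \qed

\section{Asymptotic number of cliques in $K_t$-subdivision-free graphs}\label{sec:count}

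In the upper bounds below, $G$ and $H_v$ are as in Section \ref{sec:peel}. In the lower bounds, we construct one graph on $N\le n$ vertices, take $\lfloor n/N\rfloor\ge n/(2N)$ disjoint copies of it, and add isolated vertices.

\subsection{Number of $k$-cliques for large $k$}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $H$ be a terminal graph from Lemma \ref{lem:peel}. We claim that $Z_H(\varphi)\le(1+\varphi)^{t+o(t)}$. This is clear if $|H|\le t+2D$. Otherwise put $x=|H|-t-2D$ and delete any $2D$ vertices, which changes $Z_H(\varphi)$ by a factor of at most $(1+\varphi)^{2D}$. The remaining graph is $(t,x)$-dense and has $t+x$ vertices. As $w(\varphi)=1$, the Key Lemma proves the claim.

Summing over the encodings and using $1+\varphi=\varphi^2$, we get $Z_{H_v}(\varphi)\le\varphi^{2t+o(t)}$. So the number $i_j$ of independent $j$-sets of $H_v$ satisfies
\begin{equation}\label{eq:ij}
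i_j\le\varphi^{2t-j+o(t)}\qquad\text{for every }j.
\end{equation}
Taking $j=k-1$ and summing over $v$ gives the upper bound for $k\le t/\varphi$.

For $k\ge t/\varphi$, take $j=\lfloor t/\varphi\rfloor-1$. This is within $O(1)$ of the index of the largest term in the binomial expansion of $(1+\varphi)^t$, so \eqref{eq:ij} gives $i_j\le\binom tj2^{o(t)}$. Hence $i_j<\binom{t'}j$ for some integer $t'\ge t$ with $t'=t+o(t)$. By the Kruskal--Katona theorem \cite{Kr,Ka}, the members of any family of $\binom{t'}{k-1}$ sets of size $k-1$ contain at least $\binom{t'}j$ distinct $j$-sets. Therefore $i_{k-1}<\binom{t'}{k-1}=\binom tk2^{o(t)}$, as required.

We turn to the lower bounds. For $k\ge t/\varphi$, use $K_{t-1}$. For $\gamma t\le k\le t/\varphi$, use the Tur\'an graph with $b$ parts of size two and $c$ parts of size one, where $3b+2c<2t$. It has no $K_t$-minor. Indeed, at most $b+c$ branch sets could be single vertices, so a $K_t$-minor would need at least $2t-b-c>2b+c$ vertices.

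Give each clique $K$ of this graph the weight $\varphi^{|K|}$. The total weight is $(1+2\varphi)^b(1+\varphi)^c=\varphi^{3b+2c}$. The order of a clique chosen in proportion to its weight is a sum of $b+c$ independent Bernoulli variables, with mean $2b/\varphi^2+c/\varphi$. Along the segment $3b+2c=2t$, $b,c\ge0$, this mean runs from $\gamma t$ to $t/\varphi$. So we can choose $b$ and $c$ with $3b+2c=2t-O(1)$ and mean $k+O(1)$. The order then equals $k$ with probability $\Omega(t^{-1/2})$, and there are $\varphi^{2t-k-o(t)}$ cliques of order $k$.
\end{proof}

\subsection{Number of $k$-cliques for small $k$}

\begin{proof}[Proof of Theorem \ref{thm:small}]
Fix a small $\delta>0$. We prove both bounds up to a factor $e^{O(\delta k)+o(k)}$, and then let $\delta$ tend to zero.

For the upper bound, apply the peeling process to $H_v$. This time, stop when the order $N$ and the maximum degree $\Delta$ satisfy $N\le t^2/(10k)$ or $\Delta\le\delta N$. Each recorded vertex multiplies $N$ by at most $1-\delta$, so an encoding has size $r=O_\delta(\ln k)$. There are at most $(Ct^2)^r=(t/k)^{2r}e^{o(k)}$ encodings of size $r$. Put $j=k-1-r$. It suffices to show that a terminal graph $H$ has at most
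\begin{equation}\label{eq:goal}
(t/k)^{2j}(1-3\delta)^{-k}e^{o(k)}
\end{equation}
independent $j$-sets. Let $N=|H|$. If $N\le t^2/(10k)$, then $\binom Nj\le(eN/j)^j\le(t/k)^{2j}$, and we are done.

Otherwise $t=o(N)$, and $H$ is $(t,(1-3\delta)N)$-dense by Lemma \ref{lem:FW}. Put $p=2(1-3\delta)N/t^2$. By Claim \ref{claim:basic}(2), each induced subgraph on $M\ge t$ vertices has maximum degree at least $pM$. In particular, $p<1$.

Now peel again, stopping when fewer than $t$ vertices remain. We claim that, starting from an induced subgraph of $H$ with at most $M$ vertices, there are at most $M^\ell(1-p)^{\binom\ell2}/\ell!$ encodings of size $\ell$. This is clear for $\ell=0$. The first recorded vertex is determined by the number $i$ of vertices present when it is recorded, and it leaves at most $(1-p)(i-1)$ vertices. So by induction the number of encodings is at most
\[
\sum_{1\le i\le M}\frac{((1-p)(i-1))^{\ell-1}(1-p)^{\binom{\ell-1}2}}{(\ell-1)!}\le\frac{M^\ell(1-p)^{\binom\ell2}}{\ell!}.
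\]

Take $M=N$. For $\ell\ge2$, the inequality $ze^{-z}\le1/e$ gives
\[
N(1-p)^{(\ell-1)/2}\le\frac{t^2}{e(1-3\delta)(\ell-1)}.
\]
We also have $\ell!\ge(\ell/e)^\ell$, $(\ell/(\ell-1))^\ell\le4$ and $(k/\ell)^\ell\le e^{k-\ell}$. So for $2\le\ell\le j$ the number of encodings of size $\ell$ is at most
\[
4C(1-3\delta)^{-k}(t/k)^{2\ell}e^{2(k-\ell)}.
\]
This bound also holds for $\ell\le1$, because $N\le Ct^2$. Each encoding extends to at most $t^{j-\ell}/(j-\ell)!$ independent $j$-sets. Summing over $i=j-\ell$, the number of independent $j$-sets is at most
\[
4C(1-3\delta)^{-k}(t/k)^{2j}e^{2(k-j)}\sum_{i\ge0}\frac{(e^2k^2/t)^i}{i!}.
\]
Since $k-j=o(k)$ and $k^2/t=o(k)$, this proves \eqref{eq:goal}.

The lower bound follows the argument of Erd\H{o}s and Fajtlowicz \cite{EF} on subdivisions in random graphs. Let $N=\lfloor t^2/k\rfloor$ and $p=(2+\delta)/k$, and let $H=G(N,p)$. A $t$-set spans $(1+\delta/2-o(1))N$ edges in expectation, and there are $e^{o(N)}$ such sets. By Chernoff's bound, $H$ is $(t,N)$-dense except with probability $e^{-\Omega(N)}$. A given $k$-set is independent with probability $e^{-(1+\delta/2+o(1))k}$, which is much larger. So some $(t,N)$-dense graph on $N$ vertices has at least
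\[
\binom Nke^{-(1+\delta/2+o(1))k}=(t/k)^{2k}e^{-\delta k/2+o(k)}
\]
independent $k$-sets. Its complement has no $K_t$-subdivision by Lemma \ref{lem:FW}. Since $N=(t/k)^2e^{o(k)}$, disjoint copies give the required bound.
\end{proof}

\subsection{Total number of cliques}

At fugacity one, the Key Lemma does not apply directly to a terminal graph, because $w(1)<1$. We therefore peel a little further before applying it.

\begin{proof}[Proof of Theorem \ref{thm:total}]
Put $w=w(1)$ and $\theta=0.285$, so that $1+\theta(1-w)/\ln2<1.1243<9/8$. By Lemma \ref{lem:peel}, it suffices to show that each terminal graph $H$ satisfies
\begin{equation}\label{eq:total}
Z_H(1)\le2^te^{\theta(1-w)t+o(t)}.
\end{equation}
Let $x=|H|-t-2D$. We may assume that $x\ge\eps t$, since $Z_H(1)\le2^{|H|}$. Put $z=\theta t/x\le\ln t$.

Let $H'$ be a $(\tau,x)$-dense induced subgraph of $H$, where $\tau\le t$, and suppose that $R=|H'|-\tau\ge wx-D$. We prove by induction on $|H'|$ that
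\begin{equation}\label{eq:ind}
Z_{H'}(1)\le2^\tau\exp\bigl(3\eps t+z(R-wx+D)\bigr).
\end{equation}
Taking $H'=H$ and $\tau=t$ then gives \eqref{eq:total}.

If $R\le wx$, then \eqref{eq:ind} follows from the Key Lemma. Otherwise let $u$ be a vertex of maximum degree $\Delta\le D$ in $H'$. By Claim \ref{claim:basic}(2),
\[
z\Delta\ge z\Bigl(\frac{2x}\tau+\frac{2xR}{\tau^2}\Bigr)\ge2\theta+\frac{2w\theta^2}z\ge0.57+\frac{0.113}z.
\]
We have $Z_{H'}(1)=Z_{H'-u}(1)+Z_{H'-N[u]}(1)$. Apply the inductive hypothesis to the first term with $\tau$ and to the second with $\tau-1$. It remains to check that $e^{-z}+\frac12e^{-z\Delta}\le1$, and for this it is enough that
\[
(1-e^{-z})e^{0.113/z}\ge\tfrac12e^{-0.57}=0.282\ldots.
\]
This is clear for $z\ge1$. For $0<z\le1$, the left side is at least $ze^{-z/2+0.113/z}$. The minimum of this function on $(0,1]$ is at $z=1-\sqrt{0.774}$, where its value exceeds $0.289$.
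\end{proof}

\section{Concluding Remarks}

Theorem \ref{thm:large} shows that subdivisions and minors give the same growth rate for $k\ge0.51t$. This does not extend to all linear $k$.

\begin{prop}\label{prop:C4}
If $k=\lfloor54t/137\rfloor$ and $n\ge2t$, then
\[
\exs\ge e^{\Omega(t)}\cdot\exm.
\]
\end{prop}

\begin{proof}
Let $H$ be a disjoint union of $4$-cycles on $N$ vertices, where $N$ is the largest multiple of four below $3t/2$. Every $t$-set spans at least $2t-N>N-t$ edges, so the complement of $H$ has no $K_t$-subdivision. At fugacity $4/5$, a $4$-cycle has $Z=5.48$, and its random independent set has mean size $144/137$. The mean for $H$ is therefore $k+O(1)$. By the local limit theorem, $H$ has $(5/4)^k\,5.48^{3t/8-o(t)}$ independent $k$-sets.

On the other hand, $1+4b/5\le2.6^{(b+1)/3}$ for every positive integer $b$. Multiplying over the parts of $T^*_t(k)$ gives $C^*_t(k)\le(5/4)^k\,2.6^{2t/3}$. Since $\frac38\ln5.48>0.6379$ and $\frac23\ln2.6<0.6371$, the result follows from Theorem \ref{thm:SW}.
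\end{proof}

\begin{ques}
What is the least $\gamma_0$ such that the extremal functions for subdivisions and for minors agree up to a factor $2^{o(t)}$ for all $k\ge\gamma_0t$?
\end{ques}

Our results give $0.39<\gamma_0<0.51$. A typical clique in the conjectured extremal graph for Conjecture \ref{conj:FW} has order about $4t/9$, which lies in the remaining interval.

\appendix
\section{Proof of Lemma \ref{lem:num}}\label{app}

\begin{proof}[Proof of (1)]
The function $\ln(1+\mu(1-q))+w\ln q$ is concave in $q$ and vanishes at $q=1$. So it suffices to show that it is nonnegative at $q_*$. Its value there, multiplied by $B$, is
\[
\psi(\mu)=(2A+1.6\mu)\ln(1+\mu)-(A+1.3\mu)\ln(1+2\mu).
\]
We have $\psi(0)=\psi'(0)=\psi(\varphi)=0$ and $\psi'(\varphi)=3/\varphi-4/\varphi^2-0.7\ln\varphi=-0.010\ldots$. Also
\[
(1+\mu)^2(1+2\mu)^2\psi''(\mu)=(2A-2)-1.2\mu-(4A-3.6)\mu^2+1.2\mu^3.
\]
This cubic is positive at $0$ and negative at $1$. By Descartes' rule it has exactly two positive roots, so $\psi'$ increases, then decreases, then increases. As $\psi'(0)=0>\psi'(\varphi)$, it changes sign exactly once on $(0,\varphi]$, from positive to negative. Hence $\psi\ge0$ on $[0,\varphi]$.
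\end{proof}

\begin{proof}[Proof of (2)]
The hypotheses give
\begin{equation}\label{eq:as}
s\ge e^{2a}-e^a\ge ae^{3a/2}.
\end{equation}
Thus $y=(A/B)(a/s)\le1$. Bounding the convex function $ae^{3a/2}$ below by its tangent at $a=1/3$, we get
\begin{equation}\label{eq:alin}
a\le1/9+0.405s.
\end{equation}
Since $\mu y=ma$, it follows that
\[
B(B-\mu y-0.935)\ge B^2-0.935B-A\Bigl(\frac{1+\mu}9+0.405\mu\Bigr)\ge0.0979-0.1855\mu+0.09\mu^2.
\]
The last quadratic has negative discriminant, so $B-\mu y\ge0.935$.

Put $L=\ln(1/q)$, $g(q)=qL/(1-q)$ and $f(q,y)=g(q)+yL$. It remains to show that
\begin{equation}\label{eq:want}
B(1+y)-mf(q,y)\ge\Gamma(y)+0.001.
\end{equation}
We record five facts.
\begin{enumerate}
\item[(a)] The function $g(q)=\int_0^1\frac{q\,du}{q+(1-q)u}$ is concave, and its tangent at $1$ is $(1+q)/2$. So $f(q,0)\le f_0:=(1+q_*)/2$. Note that $f_0\ge0.809$.

\item[(b)] The function $f(q,1/2)=(L/2)\coth(L/2)$ decreases in $q$. So $f(q,y)\le(1+y)\ln2$ whenever $q,y\ge1/2$.

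\item[(c)] If $q\le1/2$, then $y\le q$. Indeed,
\[
a\le-\ln(1-sq)\le sq\Bigl(1+\frac{sq}{2(1-sq)}\Bigr)\le sq\Bigl(1+\frac\mu4\Bigr)\le\frac{sqB}A.
\]

\item[(d)] We have $B-mf_0\ge0.101$. Indeed,
\[
(2+4\mu)B(B-mf_0-0.101)\ge0.07+\mu(0.3-0.63\mu+0.36\mu^2),
\]
and the quadratic in parentheses has negative discriminant.

\item[(e)] Expressing $\mu$ in terms of $B$ gives $m\le3.7755-3.1434/B$. By the AM--GM inequality, $B-m\ln2\ge2\sqrt{3.1434\ln2}-3.7755\ln2>0.335$.
\end{enumerate}

\emph{Case 1: $y\le0.5$.} We claim that
\begin{equation}\label{eq:chord}
f(q,y)\le(1-2y)f_0+3y\ln2.
\end{equation}
Both sides are linear in $y$, and the inequality holds at $y=0$ by (a). If $q\ge1/2$, it holds at $y=1/2$ by (b). If $q<1/2$, then by (c) it suffices to check $y=q$. The function $f(q,q)=g(q)+qL$ is concave, and its tangent at $1/2$ is $(1-2q)(3/2-\ln2)+3q\ln2$. Since $3/2-\ln2<0.807<f_0$, this proves \eqref{eq:chord}. Now (d) and (e) show that the left side of \eqref{eq:want} is at least $0.101(1-2y)+1.005y\ge0.101+0.8y$.

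\emph{Case 2: $0.5<y\le0.56$.} By (c) we have $q>1/2$. By (b) and (e), the left side of \eqref{eq:want} is at least $0.335(1+y)$, which suffices.

\emph{Case 3: $y>0.56$.} Here $\mu<0.71$. Otherwise $\zeta:=a/s=yB/A\ge0.665$ and $s\ge0.415$, so $\zeta e^{3\zeta s/2}>1$, contrary to \eqref{eq:as}.

Since $1+\mu/4\le B/A\le1+\mu$, inequality \eqref{eq:alin} gives
\[
q\ge\frac as\Bigl(1-\frac a2\Bigr)\ge y\,\frac BA\Bigl(\frac{17}{18}-0.2025s\Bigr)\ge y\Bigl(\frac{17}{18}+\frac{17}{72}\mu-0.2025\mu\Bigr)\ge\frac{17}{18}\,y.
\]
So $f(q,y)\le g(q)+1.06qL$. This function of $q$ is concave. At $q=0.675$ its value is $1.0975\ldots$ and its derivative has absolute value below $0.001$. Hence $f(q,y)\le1.1$. By (e), the left side of \eqref{eq:want} is at least
\[
(1+y)B+3.4577/B-4.1531.
\]
This expression and $1.34y-0.235$ are linear in $y$, so we only need to compare them at $y=0.56$ and $y=1$. At $y=0.56$, the expression decreases in $B$ on our range $B\le1.3457$, so it is at least $0.5156>0.5154$. At $y=1$, it is at least $1.106>1.105$ by the AM--GM inequality.
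\end{proof}

\begin{proof}[Proof of (3)]
Since $X\ge0$, we have $\nu\ge2\Gamma(y)/(1+y^2)$. This is at least $0.16+1.28y$ for $y\le0.5$, and at least $0.78$ for $y>0.5$. The lower bound on $\nu$ follows. Let $E$ be the expression that we need to bound.

\emph{Case 1: $y\le0.5$.} Substituting the upper bound on $X$ gives
\[
E\le\frac{\nu(1+y)}2+\frac{2y(1-\nu)}\nu+\frac1{\nu^2}\Bigl(\frac{\nu(y-1)}2-0.8+\frac{\nu+0.7}{1+y}\Bigr).
\]
The right side is convex in $y$. So it is at most $0.93$ provided that this holds at $y=0$ and $y=1/2$ for all $\nu\in(0,1]$. These two conditions are
\[
0.1-0.5\nu+0.93\nu^2-0.5\nu^3\ge0,\qquad \tfrac13-\tfrac{17}{12}\nu+1.93\nu^2-0.75\nu^3\ge0.
\]
Both cubics are positive at $0$ and $1$. Their local minima are at $\nu\approx0.394$ and $\nu\approx0.532$, with values greater than $0.016$ and $0.012$. So both conditions hold.

\emph{Case 2: $y>0.5$.} Put $\eta=(1+y^2)/2-\Gamma(y)$. The hypothesis says that
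\[
(1-\nu)\frac{1+y^2}2+(1+y)X\le\eta,
\]
and both terms on the left are nonnegative. Using $\nu\ge0.78$, we obtain
\[
E=\frac{1+y}2+(1-\nu)\Bigl(\frac{2y}\nu-\frac{1+y}2\Bigr)+\frac X{\nu^2}\le\frac{1+y}2+\kappa\eta,
\qquad\kappa=\max\Bigl\{\frac{4.13y-1}{1+y^2},\frac{1.644}{1+y}\Bigr\}.
\]
If $y\le0.56$, then $\kappa\le1.1$ and $\eta\le0.137$, so $E\le0.931$.

If $y>0.56$, then $\eta=0.736-1.34y+y^2/2$, and $\eta\ge0$ forces $y<0.78$. We have $\kappa\le1.9y$, because $1.644/1.56<1.9\cdot0.56$ and $1.9y^3-2.23y+1>0$ for all $y\ge0$. The function $(1+y)/2+1.9y(0.736-1.34y+y^2/2)$ decreases on $[0.56,0.78]$, and its value at $0.56$ is $0.9315\ldots$. So $E\le0.932$.
\end{proof}

\end{document}
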